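# Ramified coverings and surfaces of constant extrinsic curvature in 3-dimensional Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $X$ be a 3-dimensional Cartan–Hadamard manifold of sectional curvature at most $-1$, and let $k\in]0,1[$. We show that the complete immersed surfaces in $X$ of extrinsic curvature $k$ and finite total curvature correspond bijectively to the pointed ramified coverings of hyperbolic type of the ideal boundary of $X$. No lower curvature bound is assumed. When the degree is fixed and the number of ends is bounded, the correspondence is a homeomorphism, even where ends collide. Finite total curvature may be replaced by finite area if the curvature of $X$ is bounded below, but not if it tends to $-\infty$.

## 1 - Introduction.

**1.1 - Background.** By a theorem of Osserman [10], a complete minimal surface of finite total curvature in $\mathbb R^3$ is a punctured compact Riemann surface whose Gauss map extends across the punctures. In [13], building on [12] and on Labourie's work [8], [9], Smith obtained a stronger statement for surfaces of constant extrinsic curvature $k\in]0,1[$ in $\mathbb H^3$: the complete ones of finite area correspond bijectively, and homeomorphically on each stratum, to pointed ramified coverings of the sphere. He studied their asymptotics in [14].

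In variable curvature, the closest earlier result is Smith's solution [15] of Labourie's asymptotic Plateau problem. It requires pinched curvature, and it produces surfaces whose Gauss lifts are complete. It does not assert that the surfaces themselves are complete or of finite area, nor does it classify those which are.

Here we extend the theorem of [13] to every 3-dimensional Cartan–Hadamard manifold of curvature at most $-1$. Two of the usual tools are then missing. Without bounded geometry, one cannot take limits along an end, as is done in [12] and [13]. Without a lower curvature bound, there may be an ideal point each of whose neighbourhoods has the whole space as convex hull (Ancona [1], Borbély [3]), so that Anderson's barriers [2], used in [15], are unavailable. We rely instead on covering arguments, and on maximum principles that involve only lower bounds for Hessians.

**1.2 - Main results.** Throughout, $k\in]0,1[$, and $(X,g)$ is a smooth, complete, simply connected 3-manifold of sectional curvature at most $-1$. We write $\overline X=X\cup\partial_\infty X$. The map $\vec n:UX\to\partial_\infty X$ sends a unit vector to the end-point of its geodesic ray. We fix $o\in X$ and, for $Z\subseteq\partial_\infty X$, we let $Y(Z)$ be the union of the rays from $o$ to points of $Z$.

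Surfaces are connected. An immersed surface $(i,S)$ of extrinsic curvature $k$ has a unique unit normal field $\hat\imath:S\to UX$ for which $\mathrm{II}=\langle\nabla\hat\imath,\cdot\rangle$ is positive definite. We call $\hat\imath$ the **Gauss lift** and
$$\varphi=\vec n\circ\hat\imath:S\to\partial_\infty X$$
the **Weierstrass map**. We call $(i,S)$ a **$k$-surface** if $\hat\imath$ is complete for the Sasaki metric. It is of **finite type** if $i$ itself is complete and its intrinsic curvature is integrable. By Gauss' equation, this curvature is at most $k-1<0$.

Since $\partial_\infty X$ is only a topological sphere, we regard $S$ as a topological surface whose smooth structure is induced by $i$. A **pointed ramified covering** $(\tilde S,P,\varphi)$ consists of a closed surface $\tilde S$, a finite subset $P$, and a map $\varphi:\tilde S\to\partial_\infty X$ which in topological charts is locally $z\mapsto z^j$, with $j=1$ away from $P$. It is of **hyperbolic type** if $\chi(\tilde S\setminus P)<0$.

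**Theorem 1.2.1**

*(1) Let $(\tilde S,P,\varphi)$ be a pointed ramified covering of hyperbolic type, and let $S=\tilde S\setminus P$. There is a unique $k$-surface $i:S\to X$ of finite type with Weierstrass map $\varphi|_S$. Setting $\bar\imath=i$ on $S$ and $\bar\imath=\varphi$ on $P$ defines a continuous map $\bar\imath:\tilde S\to\overline X$. As $x\to p\in P$, the distance from $i(x)$ to any geodesic ending at $\varphi(p)$ tends to $0$.*

*(2) Conversely, every $k$-surface of finite type in $X$ arises in this way.*

*(3) Fix $\tilde S$ and integers $\ell,m$. On the set of coverings as in (1) with $\deg\varphi=\ell$ and $|P|\le m$, the map $(P,\varphi)\mapsto(P,\bar\imath)$ is a homeomorphism onto its image.*

In (3), as in [14], finite sets carry the Hausdorff topology and maps carry the uniform topology. In particular, points of $P$ may collide. Our second result compares finite type with finite area.

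**Theorem 1.2.2**

*A complete $k$-surface is of finite type if and only if it has finite area and finite topology. If the curvature of $X$ is bounded below, finite area suffices. If the curvature of $X$ tends to $-\infty$ at infinity, then $X$ contains a complete $k$-surface of finite area with infinitely many ends.*

For $X=\mathbb H^3$, pulling back the conformal structure of the sphere recovers the theorem of [13]. The range of $k$ cannot be extended to $k\ge1$, since complete surfaces of such extrinsic curvature in $\mathbb H^3$ have non-negative intrinsic curvature, and hence $\chi\ge0$. As in [13], uniqueness is asserted among surfaces of finite type.

## 2 - Proofs.

**2.1 - Labourie's theorems and convex hulls.** We say that $X_n=(X,g_n)$ **approximates** $X$ if each $g_n$ is complete, has curvature at most $-1$, equals $g$ on the ball of radius $n$ about $o$, and has the same unit speed geodesics leaving $o$ as $g$. Radial compactification then identifies $\overline X_n$ with $\overline X$. The constant sequence is an example. A **tube** is a covering of the unit normal bundle $N\Gamma$ of a complete geodesic $\Gamma$.

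**Theorem 2.1.1 (Labourie [8]; see also [16])**

*Let $X_n$ approximate $X$, and let $(i_n,S_n,x_n)$ be pointed $k$-surfaces in $X_n$ with $i_n(x_n)$ bounded. After extraction, there are a pointed immersed surface $(\hat\imath_\infty,S_\infty,x_\infty)$ in $UX$ and maps $\alpha_n:(S_\infty,x_\infty)\to(S_n,x_n)$, eventually embeddings on each relatively compact open set, such that $\hat\imath_n\circ\alpha_n\to\hat\imath_\infty$ in $C^\infty_{\rm loc}$. The limit is either a tube or the Gauss lift of a $k$-surface.*

We write $i_\infty$ for the projection of $\hat\imath_\infty$ to $X$. The next statement is a special case of Theorem E of [9], and also of Theorem 1.2.2 of [15].

**Theorem 2.1.2 (Labourie)**

*Suppose that $X$ has bounded geometry, that is, its curvature tensor and each of its covariant derivatives are bounded. Let $(\tilde S,P,\varphi)$ be a pointed ramified covering, and let $Z$ be a non-empty finite union of disjoint closed disks containing $P$ in its interior. Then $\varphi|_{\tilde S\setminus Z}$ is the Weierstrass map of a $k$-surface.*

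Since triangles in $X$ are thin, the sets $Y(Z)$ are uniformly quasiconvex. The estimate for convex hulls of quasiconvex sets therefore gives the following.

**Theorem 2.1.3 (Anderson [2], Bowditch [5])**

*If the curvature of $X$ is bounded below, there is $\sigma>0$ such that, for all closed $Z\subseteq\partial_\infty X$, the closed convex hull of $Y(Z)$ lies within distance $\sigma$ of $Y(Z)$.*

**2.2 - Comparison geometry.** Let $b_\xi$ be the Busemann function of $\xi\in\partial_\infty X$ which vanishes at $o$ and decreases towards $\xi$. It is $C^2$ (see [6]). Comparing index forms with those of $\mathbb H^3$ gives the following standard facts.

(a) If $f$ is a Busemann function or the distance to a point, then $\operatorname{Hess}f\ge g-df^2$.

(b) If $f$ is the distance to a complete geodesic, the shape operators of its level sets dominate operators with eigenvalues $\coth f$ and $\tanh f$.

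(c) If $f>0$ is the distance along the outward normals of a piece of surface with principal curvatures $\lambda_1,\lambda_2>0$, the same holds with eigenvalues $(\lambda_j+T)/(1+\lambda_jT)$, where $T=\tanh f$. These exceed $T$. If $\lambda_1\lambda_2=k$, their product is
$$\frac{k+(\lambda_1+\lambda_2)T+T^2}{1+(\lambda_1+\lambda_2)T+kT^2}>k.$$

(d) If $C$ is closed and convex and $y\notin C$, there is a smooth function $u\le d(\cdot,C)$ near $y$, with equality at $y$, such that $|du|=1$ and $\operatorname{Hess}u\ge\tanh(u)(g-du^2)$ at $y$. Indeed, if $q\in C$ is closest to $y=\operatorname{Exp}_q(v)$, take the distance to $\operatorname{Exp}_q(v^\perp)$. This surface separates $y$ from $C$, and its second fundamental form vanishes at $q$.

**Lemma 2.2.1 (maximum principle)**

*Let $(i,S)$ have extrinsic curvature $k$, and let $f$ be $C^2$ near $i(x)$. Suppose that, at $i(x)$, $df\ne0$ and the restriction of $\operatorname{Hess}f/|df|$ to $\operatorname{Ker}df$ is positive definite with determinant greater than $k$. Then $f\circ i$ has no local maximum at $x$.*

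**Proof:** We have
$$\operatorname{Hess}(f\circ i)=\operatorname{Hess}f-\langle\nabla f,\hat\imath\rangle\,\mathrm{II}.\tag{A}$$
At a local maximum, $\nabla f$ is normal to the surface and $0<\operatorname{Hess}f\le|df|\,\mathrm{II}$ on the tangent plane. Taking determinants gives a contradiction. $\square$

This applies to the functions in (a), (b) and (c). By (d), it also applies to $d(\cdot,C)$ wherever this exceeds $\operatorname{artanh}\sqrt k$.

There is also a universal function $\theta(t)$, tending to $0$ as $t\to\infty$, such that a geodesic segment or ray at distance at least $t$ from a point subtends there an angle at most $\theta(t)$.

**Lemma 2.2.2**

*Let $X_n$ approximate $X$.*

*(1) If $v_n\to v$ in $UX$, then the end-point of the ray of $v_n$ in $X_n$ tends to $\vec n(v)$.*

*(2) Let $q_n\in X$ tend to $q\in\overline X$, and let $\xi_n,\eta_n\in\partial_\infty X$ tend to $\xi,\eta\neq q$. If $q\in\partial_\infty X$, or if $\xi=\eta$, then the angle in $X_n$ at $q_n$ between $\xi_n$ and $\eta_n$ tends to $0$.*

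**Proof:** For fixed $T$, the rays in (1) converge on $[0,T]$. The remaining part of each subtends at $o$ an angle at most $\theta(T-C)$, with $C$ fixed. This proves (1).

If $q\in\partial_\infty X$, the angles at $o$ between $q_n$ and each of $\xi_n,\eta_n$ are bounded below. The rays from $q_n$ to $\xi_n$ and $\eta_n$ therefore meet a fixed ball about $o$, and the angle which this ball subtends at $q_n$ tends to $0$. If $q\in X$ and $\xi=\eta$, then, by (1), the initial vectors of both rays tend to the unit vector at $q$ pointing to $\xi$. $\square$

**2.3 - Half-spaces of $k$-surfaces.** The following construction is familiar from [9] and [15]. We give the proof to show that it needs no lower curvature bound. For a $k$-surface $(i,S)$, let
$$E=S\times[0,\infty[,\qquad F(x,r)=\operatorname{Exp}(r\hat\imath(x)).$$
Let $H_x$ be the set of points $\operatorname{Exp}_{i(x)}(w)$ with $\langle w,\hat\imath(x)\rangle>0$. Let $D_x\subseteq\partial_\infty X$ be the open disk of end-points of the corresponding rays.

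**Lemma 2.3.1**

*(1) $\varphi$ is a local homeomorphism. Every point has a neighbourhood $V$ such that $i(x')\notin H_x$ for all $x,x'\in V$.*

*(2) $F$ is a local diffeomorphism. The geodesics of $(E,F^*g)$ leaving $(x,0)$ transversally to the boundary exist for all positive time. They define a map $L_x:H_x\to E$, jointly continuous in $x$ and its argument, with $F\circ L_x=\mathrm{Id}$.*

*(3) There is a continuous map $s_x:D_x\to S$ with $\varphi\circ s_x=\mathrm{Id}$ and $s_x(\varphi(x))=x$.*

**Proof:** Since $\mathrm{II}>0$, Taylor's formula gives $\langle\operatorname{Exp}_{i(x)}^{-1}i(x'),\hat\imath(x)\rangle<0$ for distinct $x,x'$ in a small neighbourhood. The convex function $d(F(x,t),F(x',t))$ thus has positive derivative at $0$, and is unbounded. Hence $\varphi(x)\neq\varphi(x')$, and (1) follows by invariance of domain.

The Jacobi fields $J$ obtained by differentiating $F$ along $S$ have increasing norm, so $F$ is a local diffeomorphism. Write $F^*g=dr^2+h_r$. By (c), $r$ is convex and $h_r/\cosh^2r$ is non-decreasing.

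We claim that $h_s$ is complete for $s>0$. A path of finite $h_s$-length has finite $h_0$-length, so its image under $i$ is bounded. Over a bounded set, the absence of conjugate points gives $|J'(0)|\le C(|J(0)|+|J(s)|)$. The Gauss lift of the path thus has finite length, which proves the claim. Consequently $S\times[s,\infty[$ is complete.

Let $(y(t),r(t))$ be the geodesic leaving $(x,0)$ with unit velocity $w$, where $r'(0)>0$. By convexity $r(t)\ge r'(0)t$, so it exists for all positive time. This proves (2).

Once $r\ge1$, the $h_1$-norm of $y'$ is at most $\cosh(1)/\cosh(r)$. Thus $y(t)$ converges as $t\to\infty$, locally uniformly in $w$. Define $s_x(\vec n(w))$ to be its limit. Letting $t\to\infty$ in $\operatorname{Exp}(tw)=F(y(t),r(t))$ proves (3). $\square$

By uniqueness of lifts, every path $c$ in $S$ starting at $x$ satisfies
$$\varphi(c)\subseteq D_x\quad\Longrightarrow\quad c=s_x\circ\varphi\circ c.\tag{B}$$

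**2.4 - The ends of the immersion.** By Lemma 2.2.1, no $k$-surface is compact. A **funnel** is a closed annular neighbourhood of an end whose boundary is a simple closed geodesic. The next lemma is classical.

**Lemma 2.4.1**

*Let $(i,S)$ be a complete $k$-surface.*

*(1) It is of finite type if and only if it has finite area and finite topology. In that case its total curvature is $2\pi\chi(S)<0$, and each end contains a diverging sequence of essential simple loops with lengths tending to $0$.*

*(2) If $S$ has finite topology, $\chi(S)<0$, and there is no funnel, then it is of finite type.*

**Proof:** Finite total curvature implies finite area, since the curvature is at most $k-1$. Huber's theorems [7] then give finite topology and the value $2\pi\chi(S)$.

Next, an annular end containing a diverging sequence of non-contractible loops of bounded length has finite total curvature. Indeed, the shortest non-contractible loops based at points of these are simple geodesic loops diverging in the same end. By Gauss–Bonnet, the annulus between two disjoint such loops has total curvature at least $-2\pi$.

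If the area and topology are finite, then $S$ is not a plane, and the coarea formula provides the short loops in (1). By the preceding paragraph, the total curvature is finite.

For (2), minimise length in the free homotopy class of an end. If a minimising sequence had a subsequence in a compact set, we would obtain a closed geodesic. In negative curvature this geodesic is simple and isotopic to the core of the end, so it would bound a funnel. The sequence therefore diverges. Since $\chi(S)<0$, it diverges in the given end, which thus has finite total curvature. $\square$

The use of short loops in the next proof is adapted from [13].

**Proposition 2.4.2**

*Along each end of a $k$-surface of finite type, $i$ converges to a point $\xi\in\partial_\infty X$, and $d(i(\cdot),\Gamma)\to0$ for every geodesic $\Gamma$ ending at $\xi$.*

**Proof:** Choose disjoint essential simple loops $c_n$ moving successively out along the end, with lengths $\epsilon_n$ decreasing to $0$. Let $A_{n,m}$ be the annulus between $c_n$ and $c_m$, and pick $q_n\in i(c_n)$. After extraction, $q_n\to\xi\in\overline X$.

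Suppose that $\xi\in X$. Applying Lemma 2.2.1 to $d(\xi,\cdot)$ on $A_{n,n+1}$ shows that $i$ tends to $\xi$ along the end. Theorem 2.1.1, with base points diverging in this end, then yields a limit with $i_\infty$ constant. This is neither a tube nor a $k$-surface. Thus $\xi\in\partial_\infty X$.

By Lemma 2.2.1, $i(A_{n,m})$ lies within $\epsilon_n$ of the geodesic through $q_n$ and $q_m$. Letting $m\to\infty$, the image of the end beyond $c_n$ lies within $\epsilon_n$ of the geodesic $\Gamma_n$ through $q_n$ and $\xi$. In particular $b_\xi(q_m)\to-\infty$. By Lemma 2.2.1 on $A_{m,m+1}$, $b_\xi\circ i\to-\infty$ along the end, so $i\to\xi$. Since the distance between $\Gamma_n$ and $\Gamma$ tends to $0$ at $\xi$, we obtain $\limsup d(i(\cdot),\Gamma)\le\epsilon_n$ for every $n$. $\square$

**2.5 - The ends of the Weierstrass map.** An **admissible sequence** over a closed surface $\tilde S$ consists of:

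- manifolds $X_n$ approximating $X$;
- continuous maps $\varphi_n:\tilde S\to\partial_\infty X$ converging uniformly to a map $\varphi$;
- closed sets $Z_n\subseteq\tilde S$, and $k$-surfaces $i_n:\tilde S\setminus Z_n\to X_n$ whose Weierstrass maps are the restrictions of $\varphi_n$.

We let $\bar\imath_n$ equal $i_n$ off $Z_n$ and $\varphi_n$ on $Z_n$.

**Lemma 2.5.1**

*Given an admissible sequence, let $x_n\notin Z_n$ tend to $x$, and suppose that $i_n(x_n)\to q\neq\varphi(x)$ in $\overline X$. Then there are neighbourhoods $U$ of $\varphi(x)$ and $V$ of $x$ such that, for large $n$, $U\subseteq D_{x_n}$ and $V\subseteq s_{x_n}(U)$. In particular, $V\cap Z_n=\emptyset$.*

**Proof:** An open set $U$ as required exists by Lemma 2.2.2(2), with $\xi=\eta=\varphi(x)$. The set $s_{x_n}(U)$ is open. It is also closed in $\varphi_n^{-1}(U)$, being the fixed set of $s_{x_n}\circ\varphi_n$. Take a connected open neighbourhood $V$ of $x$ with $\varphi(\overline V)\subseteq U$. For large $n$, it contains $x_n$ and lies in $\varphi_n^{-1}(U)$, so it lies in $s_{x_n}(U)$. $\square$

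It follows that, for any metric on $\tilde S$,
$$x_n\to x\ \text{ and }\ \operatorname{dist}(x,Z_n)\to0\quad\Longrightarrow\quad\bar\imath_n(x_n)\to\varphi(x).\tag{C}$$
Applied to constant sequences, this shows that each $\bar\imath_n$ is continuous.

**Proposition 2.5.2**

*The Weierstrass map of a $k$-surface $(i,S)$ of finite type extends to a pointed ramified covering $(\tilde S,P,\varphi)$ of hyperbolic type, with $S=\tilde S\setminus P$.*

**Proof:** By Lemma 2.4.1, $S=\tilde S\setminus P$ with $P$ finite and $\chi(S)<0$. By Proposition 2.4.2, $i$ is proper and its set $Q$ of ideal limit points is finite.

Every $\eta\in\partial_\infty X\setminus Q$ has a connected open neighbourhood $U$ such that $U\subseteq D_x$ for all $x\in\varphi^{-1}(U)$. Otherwise, there would be points $x_n$ and $\eta_n\notin D_{x_n}$ with $\varphi(x_n),\eta_n\to\eta$. Since $i(x_n)$ does not accumulate at $\eta$, this contradicts Lemma 2.2.2(2).

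The sections $s_x$ show that $U$ is evenly covered. Hence $\varphi$ restricts to a covering of $\partial_\infty X\setminus Q$ by $S'=S\setminus\varphi^{-1}(Q)$. The surface $S'$ is connected, since $\varphi^{-1}(Q)$ is closed and discrete in $S$.

Suppose that the fibre over $\eta$ is infinite. By properness, it contains points $x_n$ such that $i(x_n)$ tends to a point of $Q$. Choose finitely many loops generating $\pi_1(\partial_\infty X\setminus Q,\eta)$. By Lemma 2.2.2(2), they all lie in $D_{x_n}$ for large $n$. By (B), the monodromy then fixes $x_n$, which contradicts its transitivity.

The covering is thus finite, and extends to a ramified covering upon adding one point at each end of $S'$. In particular $\varphi^{-1}(Q)$ is finite and the completed surface is $\tilde S$. The extension agrees with $\varphi$ on $S$ by continuity, so it is unramified there. $\square$

**2.6 - Uniqueness.** We compare surfaces through their tangent horospheres. For $x\in S$ and $y\in X$, let
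$$\delta_x(y)=b_{\varphi(x)}(i(x))-b_{\varphi(x)}(y).$$
This function of $y$ is concave and 1-Lipschitz, and $\delta_x(F(x,r))=r$. By concavity, the horoball $\{\delta_x>0\}$ lies in $H_x$. Lemma 2.3.1(1) therefore gives
$$\delta_x(i(x'))\le0\quad\text{for all }x,x'\text{ near any given point}.\tag{D}$$

For a geodesic $\Gamma$, the map $\vec n:N\Gamma\to\partial_\infty X\setminus\partial_\infty\Gamma$ is a homeomorphism. Let $\pi(\eta)\in\Gamma$ be the base point of the normal pointing to $\eta$. This is the point where $b_\eta|_\Gamma$ is least.

**Lemma 2.6.1**

*Let $(i,S)$ be of finite type, with covering $(\tilde S,P,\varphi)$. Let $p\in P$, and let $\Gamma$ end at $\varphi(p)$. Then $\delta_x(\pi(\varphi(x)))\to0$ as $x\to p$.*

**Proof:** Fix $\epsilon>0$. By (C) and Proposition 2.4.2, for $x$ near $p$,
$$\delta_x(\pi(\varphi(x)))=\max_\Gamma\delta_x\ge-d(i(x),\Gamma)>-\epsilon.$$

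For the upper bound, let $q=\pi(\varphi(x))$. If $x$ is close enough to $p$, then $\pi^{-1}(q)$ is a small circle about $\varphi(p)$. The component of its preimage through $x$ is a loop $c$ about $p$, along which the lower bound above holds. Since $\chi(S)<0$, this loop is not contractible in $S$.

Let $y(u)$ be the point at distance $\epsilon$ from $q$ in the direction of $\varphi(c(u))$. Then $\delta_{c(u)}(y(u))>0$, so $z(u)=L_{c(u)}(y(u))$ is defined. The loop $z$ lifts $y$, and is homotopic to $c\times\{0\}$ along geodesics of $E$.

If $\delta_x(q)>\epsilon$, the whole loop $y$ lies in $H_x$. The lifts $z$ and $L_x\circ y$ agree where $c(u)=x$, and hence everywhere. Since $H_x$ is contractible, $z$ is null-homotopic, a contradiction. Thus $\delta_x(q)\le\epsilon$. $\square$

**Proposition 2.6.2**

*Two $k$-surfaces $i_1,i_2:S\to X$ of finite type with the same Weierstrass map are equal.*

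**Proof:** For each $x$, the function $\delta^2_x-\delta^1_x$ is a constant $w(x)$. The function $w$ is continuous and, by Lemma 2.6.1, tends to $0$ at every end. After exchanging the surfaces if necessary, it attains a maximum $\mu\geq0$, which is positive unless $w\equiv0$.

We claim that $i_1(x_0)=F_2(x_0,\mu)$ whenever $w(x_0)=\mu$. Let $y_t=F_1(x_0,t)$ and, for $t>0$, let $(x_t,r_t)=L^2_{x_0}(y_t)$. The points $y_t$ and $F_2(x_0,t+\mu)$ move along geodesics towards $\varphi(x_0)$ and lie on the same horosphere, so their distance tends to $0$. Lifting the segment between them by $L^2_{x_0}$ shows that $x_t\to x_0$ and $r_t-t\to\mu$.

Since $r_t$ is 1-Lipschitz in $t$, we have $r_t\ge t+\mu$. By (D), for large $t$,
$$t+\mu\le r_t=\delta^2_{x_t}(y_t)\le\mu+\delta^1_{x_t}(y_t)\le\mu+t+\delta^1_{x_t}(y_0)\le\mu+t.$$
Equality holds throughout, so $b_{\varphi(x_t)}$ decreases at unit rate from $y_0$ to $y_t$. Hence $\varphi(x_t)=\varphi(x_0)$, and $x_t=x_0$ by local injectivity. The geodesics $y_t$ and $F_2(x_0,t+\mu)$ therefore coincide, which proves the claim.

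If $w\equiv0$, the claim gives $i_1=i_2$. Otherwise $\mu>0$. For $x$ near $x_0$, write $i_1(x)=F_2(x',r)$ with $(x',r)$ near $(x_0,\mu)$. By (D),
$$r=\delta^2_{x'}(i_1(x))\le\mu+\delta^1_{x'}(i_1(x))\le\mu.$$
The outward normal distance from $i_2$ thus has a positive local maximum along $i_1$. This contradicts (c) and Lemma 2.2.1. $\square$

**2.7 - Funnels and an a priori estimate.** In [13], funnels are excluded using the asymptotic analysis of [12]. The following proposition replaces that analysis.

**Proposition 2.7.1**

*A complete $k$-surface has no funnel along which $b\circ i\to-\infty$ for some Busemann function $b$.*

**Proof:** Suppose that $A$ is such a funnel. The intrinsic distance $\tau$ to $\partial A$ is smooth and convex on $A$. For $T>0$, define $\psi$ by
$$\psi(0)=0,\qquad\psi'(t)=\big(1+e^{(1-k)(t-T)}\big)^{-1}.$$
Then $\psi$ is bounded on $[0,\infty[$, $0<\psi'<1$, and
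$$\psi''=-(1-k)\psi'(1-\psi')>-(1-k)(1-\psi'^2).$$

The function $b\circ i+\psi(\tau)$ attains its maximum on $A$. Suppose that it does so at an interior point. There $d(b\circ i)=-\psi'd\tau$, so $a=\langle\nabla b,\hat\imath\rangle$ satisfies $a^2=1-\psi'^2>0$. By (A), (a) and the convexity of $\tau$,
$$a\,\mathrm{II}\ge i^*g+(\psi''-\psi'^2)\,d\tau^2.$$
The right-hand side has eigenvalues $1$ and $a^2+\psi''>ka^2$. The left-hand side has determinant $ka^2$, which is a contradiction.

Hence $b\circ i+\psi(\tau)\le M:=\max_{\partial A}b\circ i$. Letting $T\to\infty$ gives $b\circ i\le M-\tau$. Let $\gamma$ be the geodesic of $A$ normal to $\partial A$ at a point where $M$ is attained. Then $b$ decreases at unit rate along $i\circ\gamma$, which is therefore a geodesic of $X$. This contradicts $\mathrm{II}>0$. $\square$

The barrier in the next proof is a smooth minimum of distance functions. For related results on convex hulls of finitely many convex sets, see [4].

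**Proposition 2.7.2**

*There is $R>0$, depending only on $k$, such that every $k$-surface of finite type lies within distance $R+\log|Q|$ of $Y(Q)$, where $Q=\varphi(P)$.*

**Proof:** Choose $R$ such that $\epsilon=2\theta(R)<1$ and $\tanh(R)(1-\epsilon^2)-\epsilon^2>\sqrt k$. Let $d_j$ be the distances to the rays forming $Y(Q)$, and let $f_0=-\log\sum_je^{-d_j}$. Since
$$f_0\le\min_jd_j\le f_0+\log|Q|,$$
it suffices to show that $f_0\circ i\le R$.

By Proposition 2.4.2 and (C), $\limsup f_0\circ i\le0$ along every end. If the bound fails, $f_0\circ i$ therefore attains its maximum at a point $x$ such that every $d_j$ exceeds $R$ at $y=i(x)$.

Replace each $d_j$ by the function $u_j$ given by (d) at $y$, and let $f=-\log\sum_je^{-u_j}$. Then $f\circ i$ has a local maximum at $x$. With the weights $a_j=e^{f-u_j}$, whose sum is $1$,
$$df=\sum_ja_j\,du_j,\qquad\operatorname{Hess}f=\sum_ja_j\big(\operatorname{Hess}u_j-du_j^2\big)+df^2.$$
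At $y$, each $\nabla u_j$ makes an angle at most $\theta(R)$ with $\nabla d(o,\cdot)$. Thus $|du_j-df|\le\epsilon$ and $0<|df|\le1$. For unit vectors $v\in\operatorname{Ker}df$, it follows that
$$\operatorname{Hess}f(v,v)\ge\tanh(R)(1-\epsilon^2)-\epsilon^2>\sqrt k.$$
This contradicts Lemma 2.2.1. $\square$

**2.8 - Limits of $k$-surfaces.** We first express Labourie's compactness theorem in terms of a fixed parametrisation.

**Lemma 2.8.1**

*Consider an admissible sequence and a connected open set $\Omega\subseteq\tilde S$ on which $\varphi$ is a local homeomorphism. Suppose that, on each compact subset of $\Omega$, the $i_n$ are eventually defined and uniformly bounded. Then a subsequence of $(\hat\imath_n)$ converges locally uniformly on $\Omega$ to a map $\hat\imath$ with $\vec n\circ\hat\imath=\varphi$. Either $\hat\imath$ takes values in $N\Gamma$ for some geodesic $\Gamma$, or it is the Gauss lift of an immersion of extrinsic curvature $k$. In the second case, the area measures converge against compactly supported continuous functions.*

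**Proof:** Fix $x\in\Omega$ and any subsequence, and apply Theorem 2.1.1 with base point $x$. The map $\varphi_\infty=\vec n\circ\hat\imath_\infty$ is a local homeomorphism. By Lemma 2.2.2(1), $\varphi_n\circ\alpha_n\to\varphi_\infty$ locally uniformly.

Lemma 2.5.1 provides neighbourhoods $U,V$ and sections $s_n$ of $\varphi_n$ over $U$ whose images contain $V$. Let $W$ be a closed disk about $x_\infty$ which $\varphi_\infty$ embeds in $U$. By (B), $\alpha_n=s_n\circ\varphi_n\circ\alpha_n$ on $W$ for large $n$. Shrink $V$ so that $\varphi$ embeds $\overline V$ in the interior of $\varphi_\infty(W)$.

Let $y_n\to y$ in $V$. By degree theory, for large $n$ there is $w_n\in W$ with $\varphi_n(\alpha_n(w_n))=\varphi_n(y_n)$. Applying $s_n$ gives $\alpha_n(w_n)=y_n$. Moreover $w_n\to\beta(y)$, where $\beta=(\varphi_\infty|_W)^{-1}\circ\varphi$. Thus $(\alpha_n|_W)^{-1}$ converges locally uniformly on $V$ to the open embedding $\beta$, and $\hat\imath_n\to\hat\imath_\infty\circ\beta$.

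Since $x$ and the subsequence were arbitrary, $(\hat\imath_n)$ is equicontinuous, and so subconverges on $\Omega$. Locally, the limit parametrises an open subset either of a tube or of a Gauss lift. These alternatives are open and mutually exclusive, and the axis of the tube is locally constant. The dichotomy follows by connectedness. Convergence of the area measures follows from the smooth convergence of $i_n\circ\alpha_n$ and the convergence of $(\alpha_n|_W)^{-1}$ to $\beta$. $\square$

**Proposition 2.8.2**

*Let $(\tilde S,P,\varphi)$ be a pointed ramified covering of hyperbolic type. Consider an admissible sequence with $\varphi_n\to\varphi$, and with $Z_n\to P$ in the Hausdorff sense. Suppose that, in $X_n$, the image of $i_n$ lies within a fixed distance $R'$ of $Y(\varphi_n(Z_n))$. Then $\varphi$ is the Weierstrass map of a $k$-surface $i$ of finite type on $S=\tilde S\setminus P$, and $\bar\imath_n\to\bar\imath$ uniformly.*

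**Proof:** Let $Q=\varphi(P)$. We first show that $(i_n)$ is locally bounded on $S'=S\setminus\varphi^{-1}(Q)$. Otherwise, after extraction, there are points $x_n\to x\in S'$ with $i_n(x_n)\to q\in\partial_\infty X$. The distance bound forces $q\in Q$.

Choose a loop $c$ through $x$ in $S'$ which is not contractible in $S$, and a closed disk $\Delta\subseteq S'$ about $x$. By Lemma 2.2.2(2), $\varphi_n(c\cup\Delta)\subseteq D_{x_n}$ for large $n$. By (B), $c$ is contractible in $\tilde S\setminus Z_n$. However, $Z_n$ contains a point close to each point of $P$, and a homeomorphism supported away from $c$ carries these points onto $P$. Thus $c$ is contractible in $S$, a contradiction.

Applying Lemma 2.2.1 to $d(o,\cdot)$ on small disks about the finitely many points of $S\setminus S'$ now gives local boundedness on $S$. Let $\hat\imath$ be a limit given by Lemma 2.8.1, let $i$ be its projection to $X$, and extend $i$ by $\varphi$ on $P$ to a map $\bar\imath$. Together with (C), the lemma shows that $\bar\imath_n(x_n)\to\bar\imath(x)$ whenever $x_n\to x$ in $\tilde S$. Hence $\bar\imath$ is continuous and the convergence is uniform.

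Suppose that $\hat\imath$ takes values in $N\Gamma$. Then $\varphi(P)\subseteq\partial_\infty\Gamma$ by continuity of $\bar\imath$, whereas $\varphi(S)$ avoids $\partial_\infty\Gamma$. So $S$ is a finite covering of an annulus, contradicting $\chi(S)<0$.

Thus $i$ is a proper, hence complete, immersion of extrinsic curvature $k$. It lies within $R'$ of $Y(Q)$ and tends to $\varphi(p)$ at each $p\in P$, so $b_{\varphi(p)}\circ i\to-\infty$ at $p$. By Proposition 2.7.1 and Lemma 2.4.1(2), it is of finite type. By Proposition 2.6.2, it does not depend on the subsequence, so the whole sequence converges. $\square$

**2.9 - Existence and continuity.** The next lemma is a standard warping construction (compare [11]).

**Lemma 2.9.1**

*$X$ is approximated by manifolds of bounded geometry.*

**Proof:** Write $g=dr^2+h_r$ in polar coordinates about $o$. Modify $h_r$ for $r\ge n+2$ so that it is a fixed round metric for $r\ge n+3$. Let $\psi$ be smooth and convex, zero on $[0,n]$, positive afterwards, and affine on $[n+1,\infty[$. For $\lambda>0$, let
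$$g_n=dr^2+e^{2\lambda\psi(r)}h_r.$$
This metric is complete, has the required radial geodesics, and has bounded geometry.

Let $B$ be the shape operator of the spheres in $dr^2+h_r$, and let $a$ be its least eigenvalue. In an adapted orthonormal frame, the radial, tangential and mixed components of the curvature are $-(B'+B^2)$, $K(h_r)-\det B$ and $d^\nabla B$. The warping replaces $B$ by $B+\lambda\psi'\mathrm{Id}$, multiplies $K(h_r)$ by $e^{-2\lambda\psi}$, and multiplies the mixed components by $e^{-\lambda\psi}$. Each sectional curvature therefore increases by at most
$$C\min(1,\lambda\psi)-2a\lambda\psi'-\lambda^2\psi'^2,$$
where $C\geq2$ is independent of $\lambda$.

On $[n,n+2/C]$ we have $a\ge1$ and $\psi\le(r-n)\psi'$, so this quantity is non-positive. For $r\ge n+2/C$, $\psi'$ lies between two positive constants, while $a$ and the unwarped curvature are bounded. The curvature of $g_n$ is thus at most $-1$ everywhere when $\lambda$ is large. $\square$

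**Proposition 2.9.2**

*Every pointed ramified covering $(\tilde S,P,\varphi)$ of hyperbolic type arises from a $k$-surface of finite type.*

**Proof:** Suppose first that $X$ has bounded geometry. Let $Z_n$ be unions of disjoint closed disks about the points of $P$, shrinking to $P$. Let $i_n$ be given by Theorem 2.1.2.

Let $Z'$ be a closed neighbourhood of $\varphi(Z_n)$ in $\partial_\infty X$, and let $C$ be the closed convex hull of $Y(Z')$. Since $\bar\imath_n$ is continuous, $d(i_n(\cdot),C)$ has compact support. By Lemma 2.2.1, it is at most $\operatorname{artanh}\sqrt k$. Using Theorem 2.1.3 and shrinking $Z'$, we find that $i_n$ lies within $\sigma+\operatorname{artanh}\sqrt k$ of $Y(\varphi(Z_n))$. Proposition 2.8.2 now gives the required surface.

For general $X$, take $X_n$ as in Lemma 2.9.1. The first case gives $k$-surfaces of finite type $i_n:\tilde S\setminus P\to X_n$ with Weierstrass map $\varphi$. The bound of Proposition 2.7.2 is independent of $n$, so Proposition 2.8.2 applies again. $\square$

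**Proposition 2.9.3**

*Let $(\tilde S,P_n,\varphi_n)$ and $(\tilde S,P,\varphi)$ be pointed ramified coverings of hyperbolic type and of degree $\ell$, with $k$-surfaces of finite type $i_n$ and $i$. If $P_n\to P$ and $\bar\imath_n\to\bar\imath$ uniformly, then $\varphi_n\to\varphi$ uniformly.*

**Proof:** Let $x_n\to x\in S=\tilde S\setminus P$. Choose a disk $V$ about $x$ such that $i$ embeds $\overline V$, and apply Theorem 2.1.1 at $x_n$ along any subsequence. Let $W$ be a closed disk about $x_\infty$ with $i_\infty(W)\cap i(\partial V)=\emptyset$. For large $n$, $\alpha_n(W)$ avoids $\partial V$, and so lies in $V$. Hence $i_\infty(W)\subseteq i(V)$.

Since $i(V)$ contains no geodesic segment, the limit is not a tube. It thus locally parametrises $i(V)$, and the normals agree because both second fundamental forms are positive. So $\hat\imath_n(x_n)\to\hat\imath(x)$, and $\varphi_n\to\varphi$ locally uniformly on $S$.

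Now let $p\in P$, and let $U$ be a small open disk about $\varphi(p)$ with connected complement. Choose an open disk $V$ about $p$ with $\partial V\subseteq S$ and $\varphi(\overline V)\subseteq U$. For large $n$, $\varphi_n(\partial V)\subseteq U$. Since $\varphi_n$ is open, $\varphi_n(V)\setminus U$ is then both open and closed in $\partial_\infty X\setminus U$.

Pick $\eta\notin\overline U\cup\varphi(P)$. Its $\ell$ preimages under $\varphi$ lie in $S\setminus\overline V$. By degree theory, for large $n$ there is a preimage under $\varphi_n$ near each of them, and these exhaust $\varphi_n^{-1}(\eta)$. Thus $\eta\notin\varphi_n(V)$, and consequently $\varphi_n(V)\subseteq U$. Uniform convergence follows. $\square$

**Proof of Theorem 1.2.1:** Existence and uniqueness in (1) are Propositions 2.9.2 and 2.6.2. The behaviour at $P$ follows from (C) and Proposition 2.4.2. Part (2) is Proposition 2.5.2. In (3), continuity follows from Propositions 2.7.2 and 2.8.2, with $R'=R+\log m$. Continuity of the inverse is Proposition 2.9.3. $\square$

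**Proof of Theorem 1.2.2:** The first assertion is Lemma 2.4.1(1). If the curvature of $X$ is bounded below, the intrinsic curvature of a $k$-surface is bounded, which gives the second.

Suppose now that the curvature tends to $-\infty$. Fix a metric on $\overline X$ and a point $\xi\in\partial_\infty X$. For a finite set $P\subseteq\partial_\infty X$ with $\xi\in P$ and $|P|\ge3$, let $i_P$ be the $k$-surface of finite type associated to $(\partial_\infty X,P,\mathrm{Id})$. Let $\eta\notin P$ tend to $\xi$. By Theorem 1.2.1(3), $\bar\imath_{P\cup\{\eta\}}\to\bar\imath_P$ uniformly.

Given $\Lambda>0$, there is therefore a compact subset of $\partial_\infty X\setminus P$ outside which $i_{P\cup\{\eta\}}$ has intrinsic curvature at most $-\Lambda$, for all $\eta$ near $\xi$. By Lemma 2.4.1, the area outside this set is at most $2\pi(|P|-1)/\Lambda$. Using Lemma 2.8.1 on the compact set, we obtain
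$$\limsup_{\eta\to\xi}\operatorname{Area}(i_{P\cup\{\eta\}})\le\operatorname{Area}(i_P).$$

We may thus choose inductively $P_{n+1}=P_n\sqcup\{\eta_n\}$, with $\eta_n\to\xi$, so that the surfaces $i_n=i_{P_n}$ satisfy:

- $\operatorname{Area}(i_{n+1})\le\operatorname{Area}(i_n)+2^{-n}$;
- $\bar\imath_{n+1}$ and $\bar\imath_n$ are uniformly $2^{-n}$-close in $\overline X$;
- $d(i_{n+1},i_n)\le2^{-n}$ at all points at distance at least $1/n$ from $P_n$.

The set $Z=\bigcup_nP_n$ is compact and countably infinite. Its complement $\Omega$ in $\partial_\infty X$ is connected and has infinitely many ends. The maps $\bar\imath_n$ converge uniformly to a continuous map which is the identity on $Z$, and the $i_n$ are locally bounded on $\Omega$. The limit $i:\Omega\to X$ is therefore proper. It accumulates at every point of $Z$, so it does not take values in a geodesic. By Lemma 2.8.1, it is a complete $k$-surface, and its area is at most $\operatorname{Area}(i_1)+1$. $\square$

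## 3 - Bibliography.

[1] Ancona A., Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature, *Rev. Mat. Iberoamericana*, **10**, (1994), 189–220

[2] Anderson M. T., The Dirichlet problem at infinity for manifolds of negative curvature, *J. Diff. Geom.*, **18**, (1983), 701–721

[3] Borbély A., The nonsolvability of the Dirichlet problem on negatively curved manifolds, *Diff. Geom. Appl.*, **8**, (1998), 217–237

[4] Borbély A., Some results on the convex hull of finitely many convex sets, *Proc. Amer. Math. Soc.*, **126**, (1998), 1515–1525

[5] Bowditch B. H., Geometrical finiteness with variable negative curvature, *Duke Math. J.*, **77**, (1995), 229–274

[6] Heintze E., Im Hof H.-C., Geometry of horospheres, *J. Diff. Geom.*, **12**, (1977), 481–491

[7] Huber A., On subharmonic functions and differential geometry in the large, *Comment. Math. Helv.*, **32**, (1957), 13–72

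[8] Labourie F., Problèmes de Monge-Ampère, courbes holomorphes et laminations, *Geom. Funct. Anal.*, **7**, (1997), 496–534

[9] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.*, **141**, (2000), 239–297

[10] Osserman R., *A survey of minimal surfaces*, Dover, (1986)

[11] Pigola S., Veronelli G., The smooth Riemannian extension problem, *Ann. Sc. Norm. Super. Pisa Cl. Sci.*, **20**, (2020)

[12] Smith G., Pointed $k$-surfaces, *Bull. Soc. Math. France*, **134**, (2006), 509–557

[13] Smith G., On an Enneper-Weierstrass-type representation of constant Gaussian curvature surfaces in 3-dimensional hyperbolic space, arXiv:1404.5006

[14] Smith G., On the asymptotic geometry of finite-type $k$-surfaces in three-dimensional hyperbolic space, *J. Eur. Math. Soc.*, **26**, (2024), 407–467

[15] Smith G., On the asymptotic Plateau problem in Cartan–Hadamard manifolds, arXiv:2107.14670

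[16] Smith G., Quaternions, Monge–Ampère structures and $k$-surfaces, arXiv:2210.02664
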